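\documentclass{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cO}{\mathcal O}
\newcommand{\Oh}{\widehat{\mathcal O}}
\newcommand{\vp}{\varphi}
\newcommand{\vph}{\hat{\varphi}}
\newcommand{\mi}{\mathfrak m}
\newcommand{\mih}{\widehat{\mi}}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\Ni}{\mathfrak N}
\newcommand{\cR}{\mathcal R}
\newcommand{\Fb}{{\mathcal F}_b}
\newcommand{\ua}{\underline{a}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\lbr}{{[\![}}
\newcommand{\rbr}{{]\!]}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ker}{Ker}
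\DeclareMathOperator{\rk}{rk}

\numberwithin{equation}{section}

\begin{document}

\title{From a uniform to a linear bound in Chevalley's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Chevalley function, regular mapping, Izumi's inequality,
Nash subanalytic set}

\begin{abstract}
We give a short proof that the Chevalley function of a Gabrielov-regular
analytic mapping has a linear bound that is uniform on compact sets. An
elementary argument, based on Lagrange interpolation, turns any uniform
bound into a linear one. The same argument gives the corresponding theorem
for Nash and formally Nash subanalytic sets.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec:intro}

Consider an analytic mapping $\vp\colon M\to N$ between manifolds over
$\K=\R$ or $\C$, a point $a\in M$, and its image $b=\vp(a)$. Composition
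with $\vp$ gives homomorphisms $\vp^*_a\colon\cO_b\to\cO_a$ and
$\vph^*_a\colon\Oh_b\to\Oh_a$ of the rings of convergent and of formal power
series. Write $\mih_a$, $\mih_b$ for the maximal ideals of the latter, and
put $\cR_a:=\Ker\vph^*_a$. Chevalley's lemma \cite{Chev} provides, for each
$k\in\N$, an $l\in\N$ such that
\[
\vph^*_a(F)\in\mih_a^{l+1}\quad\Longrightarrow\quad
F\in\cR_a+\mih_b^{k+1}\qquad(F\in\Oh_b)\ .
\]
The smallest such $l$ is the \emph{Chevalley function} $l_{\vp^*}(a,k)$.

The generic rank $r^1_a(\vp)$ of $\vp$ at $a$ and the Krull dimensions
$r^2_a(\vp):=\dim\Oh_b/\cR_a$ and $r^3_a(\vp):=\dim\cO_b/\Ker\vp^*_a$
satisfy $r^1_a\leq r^2_a\leq r^3_a$. One calls $\vp$ \emph{regular at} $a$,
in the sense of Gabrielov \cite{Ga}, when the three agree, and
\emph{regular} when they agree everywhere. Two estimates for regular
mappings date from the 1980s. Izumi \cite{Iz2} showed that
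$l_{\vp^*}(a,k)$ grows at most linearly in $k$, for each fixed $a$.
Bierstone and Milman \cite[Theorems A, C]{BMrel} showed that each compact
$L\subset M$ admits a function $l_L\colon\N\to\N$, of unspecified growth,
with
\begin{equation}
\label{eq:BM}
l_{\vp^*}(a,k)\ \leq\ l_L(k)\qquad(a\in L,\ k\in\N)\ .
\end{equation}
The main theorem of Adamus, Bierstone and Milman \cite{ABM}, which responds
to a question in \cite[1.28]{BMAnn}, contains both estimates.

\begin{theorem}
\label{thm:main1}
If $\vp$ is regular and $L\subset M$ is compact, then there are
$\al_L,\be_L\in\N$ with
\[
l_{\vp^*}(a,k)\ \leq\ \al_Lk+\be_L\qquad(a\in L,\ k\in\N)\ .
\]
\end{theorem}

A companion theorem in \cite{ABM} concerns a closed subanalytic set
$X\subset\R^n$. Such a set is the image of a proper real-analytic mapping
$\vp$, by the uniformization theorem \cite[Theorem 0.1]{BMihes}. For
$b\in X$, the ideal $\Fb(X):=\bigcap_{a\in\vp^{-1}(b)}\cR_a$ depends only on
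the germ of $X$ at $b$ \cite{BMAnn}. Given $F\in\Oh_b$, let $\mu_{X,b}(F)$
be the supremum of the $j\in\N$ for which the Taylor polynomial of $F$ of
order $j$ is $O(|y-b|^j)$ on $X$. Let $l_X(b,k)$ be the smallest $l$ such
that $\mu_{X,b}(F)>l$ implies $F\in\Fb(X)+\mih_b^{k+1}$. The set $X$ is
\emph{Nash} if $\vp$ can be chosen regular. More generally, it is
\emph{formally Nash} if each $\Fb(X)$, $b\in X$, equals $\Fb(Y)$ for some
closed Nash subanalytic $Y\subset X$, which may depend on $b$.

\begin{theorem}
\label{thm:main2}
If $X$ is formally Nash and $K\subset X$ is compact, then there are
$\al_K,\be_K\in\N$ with
\[
l_X(b,k)\ \leq\ \al_Kk+\be_K\qquad(b\in K,\ k\in\N)\ .
\]
\end{theorem}

We give new proofs of both theorems. The argument of \cite{ABM} stratifies
$M$ by means of \cite[Theorems A, C]{BMrel}, applies Izumi's theorem at a
generic point of each stratum, and uses minors of jet matrices to reach the
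other points. Our proof of Theorem \ref{thm:main1} uses only \eqref{eq:BM}
and textbook algebra. It works in one local ring at a time, with no strata
or jets, and does not invoke Izumi's theorem.

The idea is as follows. The ring $\Oh_b/\cR_a$ is finite over a power series
ring. A \emph{single} value of the Chevalley function bounds the order to
which the minimal polynomial of a primitive element can be factored. On the
other hand, an element whose conjugates have very different orders yields a
factorization to high order (Lemma \ref{lem:conj}). So conjugates have
comparable orders, and a linear bound follows by taking norms and applying
the Artin--Rees lemma.

Lemma \ref{lem:conj} is an effective form of Izumi's inequality \cite{Iz1}.
That inequality was related to approximation by quotients of power series by
Rond \cite{Ro2}, who deduced a Diophantine estimate from it. Polstra
\cite{Pol} has proved a uniform Izumi inequality, by other methods, for
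normal domains essentially of finite type over a field. The sources of the
individual lemmas are indicated where they occur.

\begin{remark}
In the arXiv version of \cite{ABM}, to which our references apply, the step
from generic to arbitrary points is Lemma 4.3. It asserts that, on a leaf
where the diagram of $\cR_a$ is constant, $l_{\vp^*}(a,k)$ exceeds its
generic value by at most a constant. The constant produced there depends on
$k$, however, and this cannot be avoided. For $\vp(x)=x^2$ on $(-1,1)$, all
$\cR_a$ are zero and $l_{\vp^*}(a,k)=k$ for $a\neq0$, whereas
$l_{\vp^*}(0,k)=2k$. The proofs below make no comparison with generic
slopes.
\end{remark}

\section{Techniques}
\label{sec:techniques}

Let $R=\K\lbr u\rbr$, where $u=(u_1,\dots,u_r)$ and $r\geq1$. We write $\mi$
for its maximal ideal and $\ord$ for the $\mi$-adic order. Orders in other
variables carry a subscript.

\subsection{Jacobian lemma}
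The following estimate goes back to Tougeron \cite[Ch.~IX]{To}.

\begin{lemma}
\label{lem:jac}
Let $u_1(x),\dots,u_r(x)\in\K\lbr x_1,\dots,x_m\rbr$ vanish at $0$, and
suppose that $\partial u/\partial x$ has an $r\times r$ minor $\delta$ with
$\ord_x\delta\leq p$. Then
\[
\ord g\ \leq\ \ord_xg(u(x))\ \leq\ (p+1)\ord g\qquad(g\in R)\ .
\]
\end{lemma}

\begin{proof}
The first inequality is clear. We prove the second by induction on
$k=\ord g$, the case $k=0$ being trivial. Choose $j$ such that
$\partial g/\partial u_j$ has order $k-1$. By the chain rule and Cramer's
rule, $\delta\cdot(\partial g/\partial u_j)(u(x))$ lies in the ideal
generated by the first derivatives of $g(u(x))$. Hence
$\ord_xg(u(x))-1\leq p+(p+1)(k-1)$.
\end{proof}

\subsection{Interpolation}
A fraction $f/g$ that is integral over $R$ belongs to $R$. We need an
approximate version. Statements of this kind are due to Delfino and Swanson
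\cite[Theorem 3.10]{DS} and Rond \cite{Ro1}; what matters here is that the
bound is linear in $\ord g$ and otherwise independent of $g$.

\begin{lemma}
\label{lem:interp}
Let $f,g,c_1,\dots,c_d\in R$, $k=\ord g<\infty$ and $q\in\N$. If
\begin{equation}
\label{eq:int}
f^d+c_1f^{d-1}g+\dots+c_dg^d\ \in\ \mi^{dk(q+1)}\ ,
\end{equation}
then $f\in(g)+\mi^{k+q}$.
\end{lemma}

\begin{proof}
We may assume $k\geq1$. After a linear change of variables, the Weierstrass
theorems show that $g$ is a unit times a monic polynomial $W$ of degree $k$
in $u_r$, and that $f\equiv\rho\pmod g$, with $\rho$ a polynomial of degree
$<k$ in $u_r$. It suffices to prove that $\ord_t\rho(t\xi)\geq k+q$ for
every $\xi\in\K^r$.

Substitute $u_j=t\xi_j$ for $j<r$, and regard all series as functions of
$u_r$. The roots $\sigma_1,\dots,\sigma_k$ of $W$ are complex Puiseux series
in $t$, of order $\geq1$ because $\ord W=k$. Put
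$\tau_i:=\sigma_i+\epsilon_it^{q+1}$, with generic $\epsilon_i\in\C$. For
$j\neq i$, both $\tau_i-\sigma_j$ and $\tau_i-\tau_j$ then have order
$\min\{q+1,\ord_t(\sigma_i-\sigma_j)\}$. Therefore
\[
\ord_tg(\tau_i)\ =\ q+1+\sum_{j\neq i}\ord_t(\tau_i-\tau_j)
\ \leq\ k(q+1)\ .
\]
If $\ord_tf(\tau_i)<\ord_tg(\tau_i)$, then the left side of \eqref{eq:int},
evaluated at $\tau_i$, has order $d\ord_tf(\tau_i)<dk(q+1)$. This is
impossible since $\ord_t\tau_i\geq1$. Hence
$\ord_t\rho(\tau_i)\geq\ord_tg(\tau_i)$. So every term in Lagrange's formula
\[
\rho(t\xi_r)\ =\ \sum_{i=1}^k\rho(\tau_i)
\prod_{j\neq i}\frac{t\xi_r-\tau_j}{\tau_i-\tau_j}
\]
has order at least $(q+1)+(k-1)$.
\end{proof}

\subsection{Orders of conjugates}
Let $P\in R[T]$ be monic of degree $e\geq1$, with roots $z_1,\dots,z_e$ in a
splitting field. Extend $\ord$ to a valuation $v$ of that field. Elements
integral over $R$ have $v\geq0$.

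\begin{lemma}
\label{lem:conj}
Let $q\geq1$, and suppose that $P$ is not congruent modulo $\mi^q$ to a
product of two monic polynomials of positive degree. If $G\in R[T]$ and
$\zeta_j:=G(z_j)$, then
\[
\ord(\zeta_1\cdots\zeta_e)\ \leq\
\bigl(1+2^e(q+1)\bigr)^{e-1}\bigl(1+\min_jv(\zeta_j)\bigr)\ .
\]
\end{lemma}

\begin{proof}
Put $c:=2^e(q+1)$, and number the roots so that
$v(\zeta_1)\leq\dots\leq v(\zeta_e)$. Let $1\leq i<e$ and
$k:=v(\zeta_1\cdots\zeta_i)$. It is enough to show that
$v(\zeta_{i+1})\leq c(k+1)$, since then
$1+v(\zeta_1\cdots\zeta_{i+1})\leq(1+c)(1+k)$. Suppose the contrary.

Let $I$ run over the $d=\binom ei$ subsets of $\{1,\dots,e\}$ with $i$
elements, and put
\[
\zeta_I:=\prod_{j\in I}\zeta_j\ ,\qquad
P_I:=\prod_{j\in I}(T-z_j)\ ,\qquad J:=\{1,\dots,i\}\ .
\]
Then $v(\zeta_J)=k$, while $v(\zeta_I)>c(k+1)$ for $I\neq J$. Let $\theta_I$
be the coefficient of a fixed power of $T$ in $P_I$. The sums
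\[
g:=\sum_I\zeta_I\ ,\qquad f:=\sum_I\theta_I\zeta_I
\]
are symmetric in the roots, so they lie in $R$. Moreover, $\ord g=k$ and
$v(f-\theta_Jg)>c(k+1)$. By symmetry again, $\prod_I(f-\theta_Ig)$ has the
form of the left side of \eqref{eq:int}, and its order exceeds
$c(k+1)\geq dk(q+1)$. Lemma \ref{lem:interp} gives $w\in R$ with
$\ord(f-wg)\geq k+q$. Since also $c(k+1)\geq k+q$, we get
$v(\theta_J-w)\geq q$.

Thus there is a monic $Q_1\in R[T]$ of degree $i$ such that all coefficients
of $P_J-Q_1$ have $v\geq q$. The same argument, with $P/P_I$ in place of
$P_I$, gives such an approximation $Q_2$ of $P/P_J$. Then
$P\equiv Q_1Q_2\pmod{\mi^q}$, a contradiction.
\end{proof}

\subsection{Artin--Rees exponents}
\label{sec:AR}
Index the monomials of $R^d$ by $(\gamma,j)\in\N^r\times\{1,\dots,d\}$, call
$|\gamma|$ the degree, and order the indices lexicographically by
$(|\gamma|,j,\gamma)$. Each index has finitely many predecessors. Let
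$\exp f$ be the least index occurring in $f\in R^d$, with $\exp0=\infty$.
The \emph{diagram} $\Ni(E):=\{\exp f\colon 0\neq f\in E\}$ of a submodule
$E$ is stable under translation by $\N^r$. By Dickson's lemma, any stable
set consists of the translates of finitely many \emph{vertices}.

The link between vertices and Artin--Rees exponents comes from
\cite{BMrel}. The next proof combines it with the usual argument for
Buchberger's criterion.

\begin{lemma}
\label{lem:AR}
Given $r$, $d$ and $h\colon\N\to\N$, there is $\lambda\in\N$ with the
following property. If a submodule $E\subset R^d$ satisfies
$E\cap\mi^{h(k)}R^d\subset\mi^kE$ for all $k$, then it satisfies
$E\cap\mi^{k+\lambda}R^d\subset\mi^kE$ for all $k$.
\end{lemma}

\begin{proof}
Otherwise, for each $i$, some $E_i$ satisfies the hypothesis but not the
conclusion with $\lambda=i$. Passing to a diagonal subsequence, we may
assume that $\Ni(E_i)$ agrees in degrees $\leq i$ with a fixed set $\Ni$,
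which is necessarily stable. Let $D$ bound the degrees of its vertices. Fix
$i\geq\max\{D,h(2D+1)\}$, put $E:=E_i$, and choose $g_1,\dots,g_t\in E$ with
initial coefficients $1$ and with the vertices of $\Ni$ as initial
exponents.

Cancelling initial terms finitely many times, we can write any $f\in E$ as
\[
f=\sum c_jg_j+f'\ ,\qquad\exp(c_jg_j)\geq\exp f\ ,\qquad
f'\in E\cap\mi^iR^d\subset\mi^{2D+1}E\ .
\]
By Nakayama's lemma the $g_j$ generate $E$, so that
$f'\in\sum\mi^{2D+1}g_j$. For an index $\omega$, let $E_\omega$ be the
module of sums $\sum c_jg_j$ in which every $\exp(c_jg_j)>\omega$. We have
shown that, if $\omega$ has degree $\leq2D$, then $E_\omega$ contains all
$f\in E$ with $\exp f>\omega$. It follows that any two products
$u^\gamma g_j$, $u^{\gamma'}g_{j'}$ with the same initial exponent $\omega$
are congruent modulo $E_\omega$. Indeed, dividing by
$\gcd(u^\gamma,u^{\gamma'})$ reduces this to the case of degree $\leq2D$.

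Now write a nonzero $f\in E$ as $\sum c_jg_j$, with
$\omega:=\min_j\exp(c_jg_j)\leq\exp f$ as large as possible. Modulo
$E_\omega$, $f$ is a scalar multiple of a single product $u^\gamma g_j$ with
initial exponent $\omega$. The scalar is nonzero, by maximality. Hence
$\exp f=\omega$, and $\ord c_j\geq\ord f-D$ for all $j$. So the conclusion
holds for $E_i$ with $\lambda=D\leq i$, a contradiction.
\end{proof}

\section{Finite extensions and Chevalley functions}
\label{sec:finite}

Let $A$ be the image of a local homomorphism of $\K$-algebras
$\K\lbr y\rbr\to\K\lbr x\rbr$, and let $\fn$ be its maximal ideal. A choice
of $u_1(x),\dots,u_r(x)\in\fn$ makes $A$ an $R$-algebra. Given $p\geq1$ and
$l\colon\N\to\N$, consider the following conditions.
\begin{itemize}
\item[(a)] Some $r\times r$ minor of $\partial u/\partial x$ has order
$\leq p$. (Then $R\subset A$, by Lemma \ref{lem:jac}.)
\item[(b)] $A$ is generated by $p$ elements as an $R$-module.
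\item[(c)] For all $k$, if $f\in A$ and $\ord_xf>l(k)$, then
$f\in\fn^{k+1}$.
\item[(d)] Some $z\in A$ is a primitive element for the fraction field of
$A$ over that of $R$, and the discriminant $\Delta\in R$ of its minimal
polynomial has $\ord\Delta\leq p$.
\end{itemize}
Under (b), the local algebra $A/\mi A$ has dimension $\leq p$ over $\K$, so
$\fn^p\subset\mi A$. Thus (b) and (c) give
\begin{equation}
\label{eq:chev}
\ord_xf>l(pk)\quad\Longrightarrow\quad f\in\mi^kA\qquad(f\in A)\ .
\end{equation}

\begin{proposition}
\label{prop:linear}
There are $\al,\be\in\N$, depending only on $r$, $p$ and $l$, such that,
whenever {\rm(a)--(d)} hold, every $f\in A$ with $\ord_xf>\al k+\be$ lies in
$\fn^{k+1}$.
\end{proposition}

\begin{proof}
Let $P$ be the minimal polynomial of $z$, of degree $e\leq p$. Since $R$ is
normal, $P\in R[T]$, the ring $B:=R[z]$ is free over $R$ with basis
$1,z,\dots,z^{e-1}$, and $\Delta A\subset B$.

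First, Lemma \ref{lem:conj} applies to $P$ with $q:=2l(p^2+p)+1$. For
suppose that $P\equiv Q_1Q_2\pmod{\mi^q}$, with $Q_1,Q_2$ monic of degree
$<e$. Then $\ord_x(Q_1(z)Q_2(z))\geq q$, so one of the factors $Q$ has
$\ord_xQ(z)>l(p(p+1))$. By \eqref{eq:chev},
$\Delta Q(z)\in\mi^{p+1}\Delta A\subset\mi^{p+1}B$. The leading coefficient
gives $\Delta\in\mi^{p+1}$, contrary to (d).

Secondly, Lemma \ref{lem:AR} applies to
$\Delta A\subset B\cong R^e\subset R^p$ with $h(k):=l(pk)+p(p+1)+1$. Indeed,
$\ord_x\Delta\leq p(p+1)$ by Lemma \ref{lem:jac}. So
$\Delta f\in\mi^{h(k)}B$ implies $\ord_xf>l(pk)$, and then $f\in\mi^kA$. We
obtain $\lambda=\lambda(r,p,l)$ such that
\begin{equation}
\label{eq:AR}
\Delta f\in\mi^{k+\lambda}B\quad\Longrightarrow\quad f\in\mi^kA
\qquad(f\in A,\ k\in\N)\ .
\end{equation}

Now let $0\neq f\in A$. Write $\Delta f=G(z)$, with $G\in R[T]$ of degree
$<e$, and let $\kappa$ be the least order of a coefficient of $G$. Solving
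the Vandermonde system $G(z_j)=\zeta_j$ expresses each coefficient of
$\Delta G$ as a combination of the $\zeta_j$ over $R[z_1,\dots,z_e]$. Hence
$\min_jv(\zeta_j)\leq\kappa+p$. The norm $\zeta_1\cdots\zeta_e\in R$ of
$G(z)$ is a multiple of $G(z)$ in $B$, and so of $f$ in $A$. Lemmas
\ref{lem:jac} and \ref{lem:conj} therefore give
\[
\ord_xf\ \leq\ (p+1)\ord(\zeta_1\cdots\zeta_e)\ \leq\ \al(\kappa+p+1)\ ,
\]
where $\al:=(p+1)(1+2^p(q+1))^{p-1}$. Put $\be:=\al(\lambda+p+1)$. If
$\ord_xf>\al k+\be$, then $\kappa\geq k+1+\lambda$, and \eqref{eq:AR} gives
$f\in\mi^{k+1}A\subset\fn^{k+1}$.
\end{proof}

\section{Proofs of the main theorems}
\label{sec:proofs}

We apply Proposition \ref{prop:linear} to the rings
$A_a:=\vph^*_a(\Oh_{\vp(a)})$. For $A_a$, condition (c) says that
$l_{\vp^*}(a,k)\leq l(k)$, and the conclusion says that
$l_{\vp^*}(a,k)\leq\al k+\be$. Where the generic rank is $0$, $\vp$ is
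locally constant and $l_{\vp^*}(a,k)=0$, so no estimate is needed.

\begin{proof}[{\bf Proof of Theorem \ref{thm:main1}}]
It suffices to verify (a)--(d), with fixed $r$, $p$ and $l$, for all $a$
near a given point $a_0$. Condition (c) is \eqref{eq:BM}.

Put $r:=r^1_{a_0}(\vp)$, and write $\vp=(\vp_1,\dots,\vp_n)$ in coordinates
centred at $\vp(a_0)$. By regularity, the domain
$\vp^*_{a_0}(\cO_{\vp(a_0)})$ has dimension $r$. By Noether normalization,
after a linear change of coordinates it is a finite extension of $\K\{u\}$,
where $u=(\vp_1,\dots,\vp_r)$. Let $d$ be the degree of the extension, and
choose a primitive element $z$ in this domain. Let
$P_0,P_1,\dots,P_n\in\K\{u\}[T]$ be the minimal polynomials of
$z,\vp_1,\dots,\vp_n$, and let $\Delta_0\neq0$ be the discriminant of $P_0$.
Then there are $Q_j\in\K\{u\}[T]$ such that
\[
P_0(u,z)=0\ ,\qquad P_j(u,\vp_j)=0\ ,\qquad\Delta_0(u)\,\vp_j=Q_j(u,z)
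\qquad(1\leq j\leq n)
\]
in a neighbourhood of $a_0$. For $a$ near $a_0$, take
$R=\K\lbr u-u(a)\rbr$.

Differentiating the second identity shows that each $d\vp_j$ is generically
a combination of $du_1,\dots,du_r$. So $\partial u/\partial x$ has an
$r\times r$ minor $\delta\not\equiv0$. The orders of $\delta$ at $a$ and of
$\Delta_0$ at $u(a)$ are upper semicontinuous, hence bounded near $a_0$.
This gives (a). The second identity also shows that the $d^n$ monomials
$\vp^\gamma$ with all $\gamma_j<d$ span $A_a/\mi A_a$. By the formal
preparation theorem they generate $A_a$ over $R$, which gives (b). By the
third identity, $z$ is still a primitive element for $A_a$. Its minimal
polynomial over $R$ divides $P_0$, so its discriminant divides $\Delta_0$.
This gives (d).
\end{proof}

The rest of the paper concerns Theorem \ref{thm:main2}. As in \cite{ABM},
we pass to the regular points of a uniformization and combine the points of
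a fibre by the Artin--Rees lemma. The regular points need not form a compact
set, so we first show that (d) is automatic. We use ultraproducts, in the
manner of \cite{BDLD}.

\begin{lemma}
\label{lem:disc}
Conditions {\rm(a)--(c)} imply {\rm(d)}, with $p$ replaced by a constant
depending only on $r$, $p$ and $l$.
\end{lemma}

\begin{proof}
If not, there are rings $A_i$, $i\in\N$, satisfying (a)--(c), such that
every primitive element in $A_i$ has discriminant of order $\geq i$. Fix a
nonprincipal ultrafilter on $\N$; limits and ``almost all'' refer to it. Put
\[
\bar R:=R^{\N}/\{(f_i)\colon\lim\ord f_i=\infty\}\ ,\qquad
\bar A:=\Bigl(\prod A_i\Bigr)/\{(f_i)\colon\lim\ord_xf_i=\infty\}\ .
\]
These are domains of characteristic zero, and $\bar R\subset\bar A$ by Lemma
\ref{lem:jac}. Generators $w_{i1},\dots,w_{ip}$ of $A_i$ over $R$ give
generators of $\bar A$ over $\bar R$. Let $e$ be the degree of the extension
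of fraction fields. Choose a primitive element $\bar z=(z_i)\in\bar A$ and
$0\neq\bar c=(c_i)\in\bar R$ with
$\bar c\bar A\subset\sum_{t<e}\bar R\bar z^t$.

Put $k:=\lim\ord c_i<\infty$ and $B_i:=\sum_{t<e}Rz_i^t$. For almost all
$i$, we have $\ord c_i=k$ and, by \eqref{eq:chev},
$c_iw_{ij}\in B_i+\mi^{k+1}A_i$ for all $j$. So $A_i/B_i$ is annihilated by
$\det(c_iI-\Gamma_i)$, for some $p\times p$ matrix $\Gamma_i$ with entries
in $\mi^{k+1}$. This determinant has order $pk$, so is nonzero. Hence $z_i$
is primitive, and its minimal polynomial $P_i\in R[T]$ has degree $\leq e$.
The $P_i$ define a monic polynomial over $\bar R$ of degree $\leq e$ that
vanishes at $\bar z$. It must be the minimal polynomial of $\bar z$, so its
discriminant is nonzero in $\bar R$. This contradicts the choice of the
$A_i$.
\end{proof}

Let $X$ and $K$ be as in Theorem \ref{thm:main2}. Intersect $X$ with a
closed ball whose interior contains $K$, and write the intersection as
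$\vp(M)$, where $M$ is a compact manifold and $\vp$ is real-analytic. For a
tuple $\ua=(a^1,\dots,a^s)$ of points of one fibre $\vp^{-1}(b)$, with
repetitions allowed, put $\cR_{\ua}:=\bigcap_i\cR_{a^i}$. Let
$l_{\vp^*}(\ua,k)$ be the least $l$ such that the conditions
$\vph^*_{a^i}(F)\in\mih_{a^i}^{l+1}$, $1\leq i\leq s$, imply
$F\in\cR_{\ua}+\mih_b^{k+1}$. It is finite by Chevalley's lemma. We use two
known facts, on which \cite{ABM} also relies.
\begin{itemize}
\item[(i)] The ideal $\cR_a$ of an analytic mapping does not vary along a
connected component of a fibre \cite[Lemma 5.1]{BMAnn}. As $M$ is compact,
there is a bound $s$ for the number of components of a fibre of $\vp$
\cite[\S3]{BMihes}.
\item[(ii)] (Paw{\l}ucki \cite[Theorems 1, 2]{P}.) Let $\Sigma\subset M^s$
be the set of tuples $\ua$ as above with $\vp$ regular at each $a^i$. Then
$\Sigma$ is a finite union of subanalytic sets, on each of which
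$\Ni(\cR_{\ua})$ is constant.
\end{itemize}
Recall that the diagram of an ideal determines the Hilbert--Samuel function
of the quotient. The next lemma takes the place of \eqref{eq:BM}; its proof
follows \cite[\S8]{BMrel}.

\begin{lemma}
\label{lem:unif}
For each $k$, $l_{\vp^*}(\ua,k)$ has a bound $l(k)$ on $\Sigma$.
\end{lemma}

\begin{proof}
We prove boundedness on every subanalytic $S\subset\Sigma$ with constant
diagram, by induction on $\dim S$. We may assume that $S$ is a connected
analytic manifold, relatively compact in a product of charts. For $l\geq k$,
let
\[
J^l(\ua)\colon\ \Oh_b/\mih_b^{l+1}\ \to\
\bigoplus_i\Oh_{a^i}/\mih_{a^i}^{l+1}
\]
be induced by $\vp$, and let $T^l(\ua)$ be its restriction to
$\mih_b^{k+1}/\mih_b^{l+1}$. Both are matrices analytic in $\ua$. The image
of $\Ker J^l(\ua)$ in $\Oh_b/\mih_b^{k+1}$ has codimension
$\rk J^l(\ua)-\rk T^l(\ua)$. It contains the image of $\cR_{\ua}$, whose
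codimension is constant on $S$, with equality exactly when
$l\geq l_{\vp^*}(\ua,k)$.

By Baire's theorem, there is $\ua_0\in S$ at which all $J^l$ and $T^l$
attain their maximal ranks on $S$. Then $l:=\max\{k,l_{\vp^*}(\ua_0,k)\}$ is
a bound outside the set where $J^l$ or $T^l$ drops rank. That set is
subanalytic of smaller dimension.
\end{proof}

\begin{lemma}
\label{lem:reg}
For each $b\in K$, there is $\ua\in\Sigma$ over $b$ with
$\cR_{\ua}=\Fb(X)$.
\end{lemma}

\begin{proof}
By (i), $\Fb(X)$ is an intersection of at most $s$ primes. So it suffices to
show that each of its minimal primes $\fp$ equals $\cR_a$ for some regular
point $a\in\vp^{-1}(b)$. Since $X$ is formally Nash, (i) also shows that
$\fp=\Ker\hat\psi^*_c$, for some regular mapping $\psi\colon M'\to\R^n$ with
image in $X$ and some $c\in\psi^{-1}(b)$. Shrink $M'$ to a connected
neighbourhood of $c$ with $\psi(M')\subset\vp(M)$.

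Uniformize the analytic set $\{(x,x')\in M\times M'\colon\vp(x)=\psi(x')\}$.
We get $\chi\colon M''\to M$ and a proper surjection
$\chi'\colon M''\to M'$ with $\vp\circ\chi=\psi\circ\chi'$. The union of the
components of $M''$ on which $\chi'$ has generic rank $\dim M'$ has closed
image, which is dense by Sard's theorem. So one of these components contains
a point $w$ with $\chi'(w)=c$. Put $a:=\chi(w)$.

By Lemma \ref{lem:jac}, formal composition with $\chi'$ at $w$ is injective.
Hence $\Fb(X)\subset\cR_a\subset\fp$, and $\cR_a=\fp$ by minimality. In
particular $\Ker\vp^*_a=\Ker\psi^*_c$, so that
\[
r^3_a(\vp)=r^3_c(\psi)=r^1_c(\psi)=r^1_w(\psi\circ\chi')
=r^1_w(\vp\circ\chi)\leq r^1_a(\vp)\ .
\]
Thus $\vp$ is regular at $a$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:main2}}]
Let $a$ be a regular point of $\vp$, so that $(a,\dots,a)\in\Sigma$. Then
$A_a$ has dimension $r=r^1_a(\vp)\leq n$, and it satisfies (c) by Lemma
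\ref{lem:unif}. Let $u_1,\dots,u_r$ be generic linear combinations of the
$\vp_j-\vp_j(a)$. The least order of an $r\times r$ minor is the same for
$\partial u/\partial x$ as for $\partial\vp/\partial x$. The latter order is
bounded on the compact manifold $M$, which gives (a).

Moreover, $\mi A_a$ is a reduction of $\fn$, so $A_a$ is finite over $R$, of
rank equal to its multiplicity $e$ \cite[Theorems 14.8, 14.13, 14.14]{Mat}.
Each $\vp_j$ then satisfies a monic equation of degree $\leq e$ over $R$,
and $e^n$ monomials generate $A_a$. By (ii), $e$ is bounded, which gives
(b). Lemma \ref{lem:disc} and Proposition \ref{prop:linear} now provide
$\al,\be$ such that
\begin{equation}
\label{eq:reg}
l_{\vp^*}(a,k)\ \leq\ \al k+\be\quad
\text{for all regular points $a$ and all $k$.}
\end{equation}

Given $b\in K$, choose $\ua$ by Lemma \ref{lem:reg}, and put
\[
E\ :=\ \{(F+G_1,\dots,F+G_s)\colon\ F\in\Oh_b,\ G_i\in\cR_{a^i}\}
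\ \subset\ \Oh_b^s\ .
\]
We check the hypothesis of Lemma \ref{lem:AR}. By (ii), there is a bound $D$
for the degrees of the vertices of $\Ni(\cR_a)$ at all regular points $a$.
Successive cancellation of initial terms gives
$\cR_{a^i}\cap\mih_b^{k+D}\subset\mih_b^k\cR_{a^i}$. Suppose that every
$F+G_i$ has order at least $h(k):=l(k+D)+k+D+1$. Then
$F\in\cR_{\ua}+\mih_b^{k+D}$, by Lemma \ref{lem:unif}. Moving an element of
$\cR_{\ua}$ from $F$ to the $G_i$, we may assume that $F$, and hence each
$G_i$, lies in $\mih_b^{k+D}$. Thus $(F+G_i)_i\in\mih_b^kE$. Lemma
\ref{lem:AR} therefore gives an exponent $\lambda$ for $E$ that is
independent of $b$.

Finally, let $\mu_{X,b}(F)>\al(k+\lambda)+\be$. Substituting $y=\vp(x)$ in
the definition of $\mu_{X,b}$ shows that each $\vph^*_{a^i}(F)$ has order
$>\al(k+\lambda)+\be$. By \eqref{eq:reg}, there are $G_i\in\cR_{a^i}$ with
$F+G_i\in\mih_b^{k+\lambda+1}$, so that $(F+G_i)_i\in\mih_b^{k+1}E$. Hence
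there is $F'\in\mih_b^{k+1}$ with $F-F'\in\cR_{a^i}$ for every $i$; that is,
$F\in\Fb(X)+\mih_b^{k+1}$. This proves that
$l_X(b,k)\leq\al k+\al\lambda+\be$.
\end{proof}

\end{document}
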